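\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\lt}{\left}
\newcommand{\rt}{\right}
\newcommand{\bsm}{\lt(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\rt)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dy}{\frac{\mathrm{d}y}{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\kron}[2]{\lt(\frac{#1}{#2}\rt)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

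\title{The Burgess Bound for Half Integral Weight $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic cusp form of half integral weight, of any level and nebentypus. We prove that $L(\frac12+it,f,\chi)\ll (Q(1+|t|))^{3/8+\vep}$ for every primitive character $\chi$ of every modulus $Q$. This removes the dependence on the Ramanujan conjecture from a theorem of K\i ral. The bound is deduced from a stronger result, the estimate $(QT)^{3+\vep}$ for the eighth moment over $|t|\le T$ and the characters of a single modulus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The functional equation of an $L$-function bounds its values on the critical line by essentially the fourth root of the analytic conductor. This is the convexity bound, and the Lindel\"of hypothesis predicts that any positive power would do. The classical step between the two is the estimate $L(\hf,\chi)\ll Q^{3/16+\vep}$ of Burgess \cite{Bur63}, for a Dirichlet character $\chi$ modulo $Q$.

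For the twists by $\chi$ of a fixed newform of integral weight, the convexity bound is $Q^{1/2+\vep}$ and the analogue of Burgess's bound is $Q^{3/8+\vep}$. Duke, Friedlander and Iwaniec \cite{DFI93} broke convexity by amplifying over the characters modulo $Q$. Along these lines Blomer, Harcos and Michel \cite{BHM07} reached the exponent $\frac38+\frac\theta4$, where $\theta$ is an admissible exponent towards the Ramanujan conjecture for Maass forms. One may take $\theta=\frac7{64}$ by Kim and Sarnak \cite{Kim03}. The exponent $\frac38$ was obtained by Bykovski\u{\i} \cite{Byk96} and by Blomer and Harcos \cite{BH08}; see also \cite{AHLS20,Yan23}. These last works amplify with the Hecke eigenvalues of the form at primes.

Without an Euler product the convexity bound can be sharp, as Conrey and Ghosh \cite{CG06} showed. Hoffstein has nevertheless conjectured (see \cite{Kir15}) that the Lindel\"of hypothesis holds for Hecke eigenforms of half integral weight. Let $k$ be half an odd positive integer, and let
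\[
	f(z)=\sum_{n=1}^\infty A(n)n^{\frac{k-1}2}e(nz)
\]
be a holomorphic cusp form of weight $k$ in the sense of Shimura \cite{Shi73}. For a primitive character $\chi$ modulo $Q$ the series
\[
	L(s,f,\chi)=\sum_{n=1}^\infty \frac{A(n)\chi(n)}{n^s}\qquad(\Re s>1)
\]
extends to an entire function, which in general has no Euler product. Under some restrictions on the level, K\i ral \cite{Kir15} proved that
\begin{equation}\label{eq:kiral}
	L(\hf,f,\chi)\ll_{f,\vep} Q^{\frac38+\frac\theta4+\vep}.
\end{equation}
The resulting exponent $0.4023\ldots$ is, to our knowledge, the best in the literature. The route to $\frac38$ taken in integral weight is not available, because in half integral weight the Hecke operators at good primes are indexed by squares. We reach this exponent by another route.

\begin{theorem}\label{thm:main}
Let $f$ be a holomorphic cusp form of half integral weight, of any level and nebentypus. For every $Q\ge1$, every primitive character $\chi$ modulo $Q$, every $t\in\R$ and every $\vep>0$,
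\[
	L(\hf+it,f,\chi)\ll_{f,\vep}\big(Q(1+|t|)\big)^{\frac38+\vep}.
\]
\end{theorem}

The form need not be an eigenform, and $Q$ need not be prime to the level. Theorem \ref{thm:main} follows on dropping all terms but one in the next estimate.

\begin{theorem}\label{thm:moment}
Let $f$ be as above. For every integer $Q\ge1$, every $T\ge1$ and every $\vep>0$,
\[
	\sum_{\substack{\chi \bmod Q\\ \chi\text{ primitive}}}\ \sum_{\substack{j\in\Z\\|j|\le T}}\ \max_{j\le t\le j+1}\big|L(\hf+it,f,\chi)\big|^8\ll_{f,\vep}(QT)^{3+\vep}.
\]
\end{theorem}

\begin{remark}
We do not prove the Weyl bound $Q^{1/3+\vep}$, still less Hoffstein's conjecture. The estimate $\sum_\chi|L(\hf,f,\chi)|^8\ll Q^{3+\vep}$ is, however, exactly what the Weyl bound would give in combination with the second moment bound $Q^{1+\vep}$. Used in the same way, \eqref{eq:kiral} gives only $Q^{13/4+\vep}$, even with $\theta=0$.
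\end{remark}

Among related results, Dunn and Zaharescu \cite{DZ24} found an asymptotic formula for the second moment of $L(\hf,f,\chi)$ to prime moduli. Blomer \cite{Blo11} proved subconvexity for a double Dirichlet series attached to an Eisenstein series of half integral weight.

\subsection{A sketch of the approach}

Take $T=1$. As in \cite{DFI93,Kir15}, we amplify the second moment over the characters modulo $Q$ with primes $\ell$ of size $L$. For each pair $\ell_1\ne\ell_2$ this produces a sum of the Fourier coefficients of $F(z)=f(\ell_1z)\overline{f(\ell_2z)}y^k$ at the frequencies $hQ$, with $h\ll L$. In terms of Maass forms $u_j$ of level about $\ell_1\ell_2$, the sum has the shape
\[
	\sqrt Q\sum_j\lambda_j(Q)\,L(\hf,u_j)\,\langle F,u_j\rangle .
\]
The loss in \eqref{eq:kiral} comes from the bound $\lambda_j(Q)\ll Q^{\theta+\vep}$. Weil's bound shows that $\lambda_j(Q)$ is essentially bounded in mean square once $L\ge Q^{1/4}$. To use this, one needs the mean square of the product of the other two factors, that is, the norm of
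\[
	\Theta=\sum_{h\ll L}h^{-1/2}T_hF .
\]

The main new step is a bound of the expected size for this norm, on average over $\ell_1$ and $\ell_2$. The $n$th Fourier coefficient of $\Theta$ is again a twisted second moment, with the modulus $n$ in place of $Q$. Only the moduli $n\ll L^{2+\vep}$ matter for the norm, and for these the ratios $\ell_1/\ell_2$ are about as numerous as the residue classes. Averaging over $\ell_1,\ell_2$ therefore leads without loss to the fourth moment over all characters of all moduli up to $L^{2+\vep}$. The classical large sieve bounds this moment optimally.

The spectral expansion serves only as motivation and is not used in the proof. Sections \ref{sec:notation} to \ref{sec:offDiagonal} reduce the amplified sum to the norm of $\Theta$, and Sections \ref{sec:fourthMoment} to \ref{sec:norm} bound this norm. In Section \ref{sec:subconvexity} we count large values and prove the theorems.

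Several ingredients come from elsewhere. The function $F$ and its quadratic nebentypus appear in \cite{Kir15}, and amplification inside a period integral is as in Venkatesh \cite{Ven10}. Blomer and Mili\'cevi\'c \cite{BM15} avoided the Ramanujan conjecture in a moment problem by isolating $\lambda_j(Q)$ and applying Weil's bound, and their method is also used in \cite{DZ24}. Watt \cite{Wat95} avoided Selberg's conjecture in the analogous mean value of $\zeta(s)$ by averaging over the level. Khayutin, Nelson and Steiner \cite{KNS24} bound a spectral moment through the Fourier coefficients of a generating automorphic function. The passage from large values to a high moment is modelled on Heath-Brown \cite{HB78}.

\section{Notation}\label{sec:notation}

We write $e(z)=e^{2\pi iz}$, and $z=x+iy$ for a point of the upper half plane $\HH$. Implied constants may depend on $f$, on $\vep$ and on fixed test functions, and $\vep$ may change from line to line. A star on a sum restricts it to reduced residues. For complex vectors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the standard norm and inner product. The invariant height is
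\[
	\Ht(z)=\max_{\gamma\in\SL_2(\Z)}\Im\gamma z=\max_{(c,d)\in\Z^2\setminus\{0\}}\frac{y}{|cz+d|^2}.
\]

If $k=\hf$, then $f$ is a linear combination of theta series $\sum_n\psi(n)e(rn^2z)$ by Serre and Stark \cite{SS77}. So $L(\hf+it,f,\chi)$ is a linear combination, with bounded coefficients, of the values $L(\hf+2it,\psi\chi^2)\ll (Q(1+|t|))^{1/4+\vep}$, and both theorems follow. From now on $k\ge\frac32$.

\subsection{Passing to level one}

For $\gamma=\bsm a&b\\c&d\esm\in\SL_2(\Z)$ with $c>0$, the Dedekind eta function satisfies
\[
	\eta(\gamma z)=\kappa_c(d)\,\varsigma(\gamma)\,(cz+d)^{1/2}\eta(z),\qquad
	\kappa_c(d)=\begin{cases}\kron dc & c\text{ odd},\\[2pt] \big(\frac c{|d|}\big)& c\text{ even}.\end{cases}
\]
Here $\varsigma(\gamma)$ is a $24$th root of unity which depends only on $\gamma$ modulo $24$ and equals $1$ on $\Gamma(24)$; see \cite[Chapter 4, Theorem 2]{Kno70}. On the integers prime to $4c$, the function $\kappa_c$ is a real character modulo $4c$.

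Let $N$ be $24$ times the level of $f$. The eta and theta multipliers agree on $\Gamma(24)$, so $f_0=f\eta^{-2k}$ is invariant under $\Gamma(N)$. Define the vector valued function
\[
	\Phi(z)=y^{k/2}\eta(z)^{2k}\big(f_0(\sigma z)\big)_{\sigma\in\Gamma(N)\backslash\SL_2(\Z)} .
\]
Its coordinate at $\sigma=1$ is $y^{k/2}f(z)$. We have $\Phi(z+1)=\mathsf T\Phi(z)$ for a unitary matrix $\mathsf T$ with $\mathsf T^N=1$. For $c>0$ we have
\begin{equation}\label{eq:automorphy}
	\Phi(\gamma z)=\kappa_c(d)\lt(\frac{cz+d}{|cz+d|}\rt)^k\varrho(\gamma)\Phi(z),
\end{equation}
where $\varrho(\gamma)$ is a unitary matrix depending only on $\gamma$ modulo $N$. As $f$ is cuspidal, there is an expansion
\begin{equation}\label{eq:fourier}
	\Phi(z)=\sum_{m=1}^\infty\frac{\ba(m)}{\sqrt m}\lt(\frac{my}N\rt)^{k/2}e\lt(\frac{mz}N\rt).
\end{equation}
Since $|\Phi|$ is invariant under $\SL_2(\Z)$, it follows that
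\begin{equation}\label{eq:decay}
	|\Phi(z)|\ll e^{-\Ht(z)/N}\le 1 .
\end{equation}
Parseval's identity and a dyadic decomposition then give
\begin{equation}\label{eq:meanSquare}
	\sum_{m\le M}|\ba(m)|^2\ll M .
\end{equation}

\subsection{The functional equation}

For rational $\alpha$ put
\[
	\bL(s,\alpha)=\sum_{m=1}^\infty\ba(m)e(m\alpha/N)m^{-s}\qquad(\Re s>1).
\]
For real $U$, termwise integration gives
\begin{equation}\label{eq:mellin}
	\int_0^\infty\Phi\big(\alpha+y(U+i)\big)y^s\dy=G(s,U)\bL(\hf+s,\alpha),
\end{equation}
where
\[
	G(s,U)=N^s\,\Gamma(\tfrac k2+s)\big(2\pi(1-iU)\big)^{-\frac k2-s}.
\]
By \eqref{eq:decay} the integral converges for every $s$, so $\bL(s,\alpha)$ is entire. The choice $U=-\Im s$ shows that it has polynomial growth in vertical strips. By Stirling's formula,
\[
	|G(it,U)|\asymp(1+|t|)^{\frac{k-1}2}(1+|U|)^{-\frac k2}e^{-\frac\pi2|t|-t\arctan U}.
\]
Hence if $1\le T\le|U|\le 2T$, then
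\begin{equation}\label{eq:gamma}
\begin{aligned}
	|G(it,U)|&\ll T^{-1/2}&&\text{for all real }t,\\
	|G(it,U)|&\gg T^{-1/2}&&\text{if }T\le1+|t|\le2T\text{ and }tU\le0.
\end{aligned}
\end{equation}

Let $c\ge1$ and let $\psi$ be a character modulo $Nc$, not necessarily primitive. The modulus is regarded as part of $\psi$. Put
\[
	\Phi_\psi(z)=\frac1{\sqrt c}\sum_{a\bmod Nc}\psi(a)\Phi\lt(\frac ac+z\rt),\qquad
	\bL(s,\psi)=\frac1{\sqrt c}\sum_{a\bmod Nc}\psi(a)\bL\lt(s,\frac ac\rt).
\]
Suppose that $\chi$ is primitive modulo $Q$ and that $\psi$ is the character modulo $NQ$ induced by $\overline\chi$. The coordinate of $\bL(s,\psi)$ at $\sigma=1$ is
\[
	N^{\frac12-s}\,\frac{\varphi(NQ)}{\varphi(Q)}\,\frac{g(\overline\chi)}{\sqrt Q}\,L(s,f,\chi),
\]
where $g(\overline\chi)$ is the Gauss sum. Therefore
\begin{equation}\label{eq:compare}
	|L(\hf+it,f,\chi)|\le|\bL(\hf+it,\psi)| .
\end{equation}

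Let $\ell_1\equiv\ell_2\equiv1\pmod N$ be prime to $c$. As $\mathsf T$ is unitary, the summand on the left below depends only on $a$ modulo $c$. Averaging it over the reduced residues modulo $Nc$ and using the orthogonality of characters, we get
\begin{multline}\label{eq:parseval}
	\sideset{}{^*}\sum_{a\bmod c}\Big\langle\Phi\Big(\frac{\ell_1a}c+z_1\Big),\Phi\Big(\frac{\ell_2a}c+z_2\Big)\Big\rangle\\
	=\varpi_c\sum_{\psi\bmod Nc}\overline\psi(\ell_1)\psi(\ell_2)\langle\Phi_\psi(z_1),\Phi_\psi(z_2)\rangle .
\end{multline}
Here $\varpi_c=c\varphi(c)/\varphi(Nc)^2$, so that $1\ll\varpi_c\ll c^\vep$. The same statements hold with $\bL(s_i,\ell_ia/c)$ on the left and $\bL(s_i,\psi)$ on the right.

Fix a smooth $\omega\ge0$ supported in $[\hf,2]$, with $\omega(y)=\omega(1/y)$ and $\int\omega(y)\dy=1$. For $V>0$ put
\[
	\Lambda_V(\psi,t,U)=\int_0^\infty\omega\lt(\frac yV\rt)\Phi_\psi\big(y(U+i)\big)y^{it}\dy .
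\]
For a character $\lambda$ modulo $N$ let $\psi_\lambda=\overline\psi\kappa_c\lambda$. The map $\psi\mapsto\psi_\lambda$ permutes the characters modulo $Nc$. The next lemma is our approximate functional equation.

\begin{lemma}\label{lem:afe}
Let $T\ge1$, $T\le1+|t|\le2T$, $T\le|U|\le2T$ and $tU\le0$. For $\psi$ modulo $Nc$,
\[
	|\bL(\hf+it,\psi)|\ll1+\sqrt T\int_{1/(3cT)}^{cT}\Big(|\Lambda_V(\psi,t,U)|+\sum_{\lambda}|\Lambda_V(\psi_\lambda,-t,-U)|\Big)\frac{\dd V}V .
\]
\end{lemma}

\begin{proof}
For $(a,Nc)=1$ choose $d$ with $ad\equiv1\pmod{Nc}$. Put $b=(ad-1)/c$ and $\gamma=\bsm a&b\\c&d\esm$. Then
\[
	\frac ac+z=\gamma\lt(-\frac dc-\frac1{c^2z}\rt).
\]
Since $N\mid b$, the matrix $\varrho(\gamma)$ depends, for fixed $c$, only on $d$ modulo $N$. We expand it in characters modulo $N$ and sum \eqref{eq:automorphy} against $\psi(a)=\overline\psi(d)$. This gives
\[
	\Phi_\psi(z)=\lt(-\frac{|z|}z\rt)^k\sum_\lambda M_\lambda\Phi_{\psi_\lambda}\lt(-\frac1{c^2z}\rt),
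\]
where the matrices $M_\lambda$ are independent of $z$ and have operator norm at most $1$. If $z=y(U+i)$, then $-1/(c^2z)=y'(-U+i)$ with $yy'c^2(1+U^2)=1$. Hence
\begin{equation}\label{eq:reflection}
	|\Lambda_V(\psi,t,U)|\le\sum_\lambda|\Lambda_{V'}(\psi_\lambda,-t,-U)|,\qquad VV'c^2(1+U^2)=1.
\end{equation}

By \eqref{eq:mellin} we have $G(it,U)\bL(\hf+it,\psi)=\int_0^\infty\Lambda_V(\psi,t,U)\,\dd V/V$. Apply \eqref{eq:reflection} in the range $V\le V'$, where $V'\ge1/(3cT)$. The ranges $V>cT$ and $V'>cT$ contribute $O(T^{-1/2})$, since $|\Lambda_V|\ll\sqrt c\,e^{-V/(2N)}$. The lower bound in \eqref{eq:gamma} completes the proof.
\end{proof}

\section{The Amplified Sum}\label{sec:amplification}

Let $Q,T\ge1$ and put $X=QT$. Let $L$ be large, with $L\le X$, and let $1/(3X)\le V\le X$. The amplifier is supported on
\[
	\cL=\{\ell\text{ prime}:\ L\le\ell\le2L,\ \ell\equiv1\ (\mathrm{mod}\ N),\ \ell\nmid Q\},
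\]
and all sums over $\ell,\ell_1,\ell_2,\dots$ run over this set. Fix an even Schwartz function $\nu\ge0$ with $\nu\ge1$ on $[-2,2]$, whose Fourier transform $\widehat\nu(\xi)=\int\nu(u)e(u\xi)\,\dd u$ is supported in $[-\frac1{30},\frac1{30}]$. For $\ell_1,\ell_2\in\cL$ put
\[
	F(z)=\langle\Phi(\ell_1z),\Phi(\ell_2z)\rangle,\qquad w(y)=\omega\lt(\frac{\ell_1y}V\rt)\omega\lt(\frac{\ell_2y}V\rt).
\]
The function $F$ is bounded and has period $1$, and $w$ is supported in $[V/(4L),2V/L]$. Define
\begin{equation}\label{eq:S}
	S(\ell_1,\ell_2)=\sum_{a\bmod Q}\int_\R\nu\lt(\frac UT\rt)\int_0^\infty w(y)F\lt(\frac aQ+y(U+i)\rt)\dy\,\dd U .
\end{equation}
This is a twisted second moment. To see this, put
\[
	\cM_V(\psi,t)=\int_\R\nu\lt(\frac UT\rt)|\Lambda_V(\psi,t,U)|^2\,\dd U\ge0 .
\]
We reduce $a/Q$ to lowest terms, apply \eqref{eq:parseval}, and use Plancherel's formula for the Mellin transform in $y$. The result is
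\begin{equation}\label{eq:Spositive}
	S(\ell_1,\ell_2)=\sum_{c\mid Q}\frac{\varpi_c}{2\pi}\sum_{\psi\bmod Nc}\int_\R\overline\psi(\ell_1)\psi(\ell_2)\lt(\frac{\ell_1}{\ell_2}\rt)^{-it}\cM_V(\psi,t)\,\dd t .
\end{equation}
Estimating \eqref{eq:S} trivially gives $S(\ell,\ell)\ll X$. This bound and \eqref{eq:Spositive} also hold for $\ell_1=\ell_2=1$, so
\begin{equation}\label{eq:mass}
	\sum_{\psi\bmod NQ}\int_\R\cM_V(\psi,t)\,\dd t\ll X .
\end{equation}
Our task is to bound the remaining entries of the matrix $S$.

\begin{prop}\label{prop:key}
With the notation above,
\[
	\sum_{\ell_1\ne\ell_2}|S(\ell_1,\ell_2)|^2\ll X^\vep\big(X^2+L^4X\big).
\]
\end{prop}

From here to the end of Section \ref{sec:norm} we take $\ell_1\ne\ell_2$, and we write $q=\ell_1\ell_2$ and $\chi_q=\kron\cdot q$.

\begin{lemma}\label{lem:F}
For $\gamma=\bsm a&b\\c&d\esm\in\Gamma_0(q)$ we have $F(\gamma z)=\chi_q(d)F(z)$.
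\end{lemma}

\begin{proof}
Since $q\equiv1\pmod4$, the character $\chi_q$ is even, and we may assume $c>0$. For $\ell\mid q$ we have $\ell\gamma z=\gamma_\ell(\ell z)$, where $\gamma_\ell=\bsm a&\ell b\\c/\ell&d\esm\equiv\gamma\pmod N$. Apply \eqref{eq:automorphy} to $\gamma_{\ell_1}$ and $\gamma_{\ell_2}$. In the inner product every factor cancels except $\kappa_{c/\ell_1}(d)\kappa_{c/\ell_2}(d)$. This equals $\chi_q(d)$, by quadratic reciprocity when $c$ is even.
\end{proof}

Write $F(z)=\sum_{r\in\Z}\beta(r,y)e(rx)$. With $u_i=\ell_im_i/N$, the expansion \eqref{eq:fourier} gives
\begin{equation}\label{eq:beta}
	\beta(r,y)=\sum_{\ell_1m_1-\ell_2m_2=Nr}\frac{\langle\ba(m_1),\ba(m_2)\rangle}{\sqrt{m_1m_2}}(u_1u_2)^{k/2}y^ke^{-2\pi(u_1+u_2)y}.
\end{equation}
As $u_1+u_2\ge|r|$, the Cauchy--Schwarz inequality and \eqref{eq:meanSquare} show that
\begin{equation}\label{eq:betaTrivial}
	\beta(r,y)\ll e^{-|r|y}.
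\end{equation}
Inserting the Fourier series of $F$ into \eqref{eq:S}, we obtain
\begin{equation}\label{eq:threeSums}
	S(\ell_1,\ell_2)=X\sum_{h\in\Z}\int_0^\infty\widehat\nu(hXy)w(y)\beta(hQ,y)\dy=S_1+S_2+S_3,
\end{equation}
where $S_1$, $S_2$ and $S_3$ collect the terms with $h=0$, $h>0$ and $h<0$.

\section{The Diagonal Sum}\label{sec:diagonal}

Because we average over $\ell_1$ and $\ell_2$, the bound \eqref{eq:meanSquare} suffices for the diagonal. The second estimate below will be used in Section \ref{sec:shifted}.

\begin{lemma}\label{lem:diagonal}
For every $y>0$,
\begin{align*}
	\sum_{\ell_1\ne\ell_2}|\beta(0,y)|^2&\ll\log^2(2+1/y),\\
	\sum_{\ell_1\ne\ell_2}\ \sum_{(r,q)>1}|\beta(r,y)|^2&\ll L\log(2+1/y).
\end{align*}
\end{lemma}

\begin{proof}
Put
\[
	B_\ell=\sum_{m\equiv0\ (\mathrm{mod}\ \ell)}\frac{|\ba(m)|^2}m(mLy)^ke^{-mLy/N}.
\]
An integer $m$ has $O(\log 2m)$ prime factors, so \eqref{eq:meanSquare} gives $\sum_\ell B_\ell\ll\log(2+1/y)$. Let $\Phi^{(\ell)}$ be the part of \eqref{eq:fourier} with $\ell\mid m$. The mean square of $\Phi^{(\ell_1)}(\ell_2z)$ over $0\le x\le N$ is $O(B_{\ell_1})$.

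In \eqref{eq:beta} the condition $\ell_1\mid r$ forces $\ell_1\mid m_2$. The numbers $\beta(r,y)$ with $\ell_1\mid r$ are therefore Fourier coefficients of $\langle\Phi(\ell_1z),\Phi^{(\ell_1)}(\ell_2z)\rangle$. By Bessel's inequality and \eqref{eq:decay},
\[
	\sum_{r\equiv0\ (\mathrm{mod}\ \ell_1)}|\beta(r,y)|^2\ll B_{\ell_1}.
\]
The same holds for $\ell_2$, and the second estimate follows. Similarly $\beta(0,y)$ is the mean value of $\langle\Phi^{(\ell_2)}(\ell_1z),\Phi^{(\ell_1)}(\ell_2z)\rangle$. So $|\beta(0,y)|^2\ll B_{\ell_1}B_{\ell_2}$, which gives the first.
\end{proof}

On the support of $w$ we have $1/y\ll X^2$. Hence
\begin{equation}\label{eq:S1}
	\sum_{\ell_1\ne\ell_2}|S_1|^2\ll X^{2+\vep}.
\end{equation}

\section{The Off-Diagonal Sums}\label{sec:offDiagonal}

\subsection{The generating function}

For $(h,q)=1$ the Hecke operator
\[
	T_hF(z)=\frac1{\sqrt h}\sum_{ad=h}\chi_q(a)\sum_{b\bmod d}F\lt(\frac{az+b}d\rt)
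\]
preserves the transformation law of Lemma \ref{lem:F}. Let $W$ be a smooth function supported in $[1,2]$, and let $0<H\le2L/5$. Every positive integer $h\le2H$ is less than $L$, and hence prime to $q$. Define
\[
	\Theta_H=\sum_{h\ge1}W\lt(\frac hH\rt)\frac{T_hF}{\sqrt h},\qquad
	R_H(n,y)=\sum_{h\ge1}W\lt(\frac hH\rt)\beta\lt(hn,\frac yh\rt).
\]
Both vanish if $H<\hf$. We write $\widehat\Theta(n,y)=\int_0^1\Theta(z)e(-nx)\,\dd x$. Carrying out the sum over $b$ gives
\begin{equation}\label{eq:ThetaCoefficients}
	\widehat\Theta_H(n,y)=\sum_{a\mid n}\frac{\chi_q(a)}aR_{H/a}\lt(\frac na,ay\rt)
\end{equation}
for all $n\in\Z$. For $n\ne0$, M\"obius inversion gives
\begin{equation}\label{eq:inversion}
	R_H(n,y)=\sum_{d\mid n}\frac{\mu(d)\chi_q(d)}d\,\widehat\Theta_{H/d}\lt(\frac nd,dy\rt).
\end{equation}

We use the norm
\[
	\|\Theta\|^2=\iint_{\Gamma_0(q)\backslash\HH}|\Theta(z)|^2\,\frac{\dd x\,\dd y}{y^2},
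\]
without dividing by the volume, which is of size $L^2$. The central estimate of the paper says that $\Theta_H$ is, on average, essentially no larger than a bounded function.

\begin{prop}\label{prop:norm}
There is an absolute constant $J$ such that, for $0<H\le2L/5$,
\[
	\sum_{\ell_1\ne\ell_2}\|\Theta_H\|^2\ll L^{4+\vep}\|W\|_{C^J}^2 .
\]
\end{prop}

The proof is completed in Section \ref{sec:norm}.

\subsection{The Poincar\'e series}

The next lemma bounds a Fourier coefficient in terms of the norm.

\begin{lemma}\label{lem:poincare}
Let $\Theta$ be a bounded continuous function with the transformation law of Lemma \ref{lem:F}. Let $(n,q)=1$ and $0<Y\le1$, and let $p\ll1$ be a measurable function supported in $[Y,16Y]$. Then
\[
	\lt|\int_0^\infty p(y)\widehat\Theta(n,y)\dy\rt|^2\ll\lt(\frac{|n|}Y\rt)^\vep\lt(Y+\frac{\sqrt Y}q\rt)\|\Theta\|^2 .
\]
\end{lemma}

\begin{proof}
By unfolding, the integral is the inner product of $\Theta$ with
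\[
	P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\chi_q(d)\,\Im(\gamma z)\,\overline{p(\Im\gamma z)}\,e(n\Re\gamma z).
\]
In the same way $\|P\|^2=\int p(y)\widehat P(n,y)\dy$. The Bruhat decomposition gives
\[
	\widehat P(n,y)=y\overline{p(y)}+\sum_{\substack{c>0\\q\mid c}}S_{\chi_q}(n,n;c)\int_\R y'\,\overline{p(y')}\,e\lt(-nx-\frac{nx}{c^2|z|^2}\rt)\dd x,
\]
where $y'=y/(c^2|z|^2)$ and
\[
	S_{\chi_q}(n,n;c)=\sideset{}{^*}\sum_{d\bmod c}\chi_q(d)\,e\lt(\frac{n(d+\overline d)}c\rt).
\]
If $y$ and $y'$ both lie in $[Y,16Y]$, then $|x|\le4/c$ and $c\le4/Y$.

By twisted multiplicativity, $S_{\chi_q}(n,n;c)$ is the product of an ordinary Kloosterman sum and of two sums to moduli $\ell^j$, with $\ell\mid q$, twisted by the Legendre symbol. As $\ell\nmid n$, each of the latter is at most $2\ell^{j/2}$ in absolute value. This is Sali\'e's evaluation for $j=1$ and stationary phase for $j\ge2$; see \cite[\S12.3]{IK04}. Together with Weil's bound, this gives $S_{\chi_q}(n,n;c)\ll(n,c)^{1/2}c^{1/2+\vep}$. Therefore
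\[
	\|P\|^2\ll Y+Y^{1-\vep}\sum_{r\le4/(qY)}\frac{(n,r)^{1/2}}{(qr)^{1/2}}\ll\lt(\frac{|n|}Y\rt)^\vep\lt(Y+\frac{\sqrt Y}q\rt),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}, assuming Proposition \ref{prop:norm}]
Replacing $y$ by $y/h$ in \eqref{eq:threeSums}, we have
\[
	S_2=X\int_0^\infty\widehat\nu(Xy)\sum_{h\ge1}w\lt(\frac yh\rt)\beta\lt(hQ,\frac yh\rt)\dy .
\]
A nonzero term has $y\le1/(30X)$ and $y/h\ge1/(12LX)$, so that $h\le2L/5$. Fix a smooth $W_0$ supported in $[1,2]$ with $\int W_0(u)\,\dd u/u=1$, and insert
\[
	1=\int_{1/2}^{2L/5}W_0\lt(\frac hH\rt)\frac{\dd H}H .
\]
For a given $H$, the variable $y$ is confined to $[Y,16Y]$, where $Y=HV/(4L)\gg X^{-2}$. Only those $H$ with $Y\le1/X$ contribute.

By Mellin inversion, $w(v)=\int_\R\widetilde w(\tau)(vL/V)^{i\tau}\dd\tau$, where $\widetilde w(\tau)\ll(1+|\tau|)^{-J-2}$ uniformly in $\ell_1,\ell_2$. Thus
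\[
	S_2=X\int_{1/2}^{2L/5}\int_\R\widetilde w(\tau)\int_0^\infty p(y)R_H(Q,y)\dy\,\dd\tau\,\frac{\dd H}H .
\]
Here $R_H$ is formed with $W(u)=W_0(u)u^{-i\tau}$, and $p$ is the restriction to $[Y,16Y]$ of $\widehat\nu(Xy)(yL/(HV))^{i\tau}$. We use \eqref{eq:inversion} and apply Lemma \ref{lem:poincare} with $Q/d$ and $dY\le1$ in place of $n$ and $Y$. This gives
\[
	\lt|\int_0^\infty p(y)R_H(Q,y)\dy\rt|^2\ll X^\vep\lt(\frac1X+\frac1{L^2\sqrt X}\rt)\sum_{d\mid Q}\|\Theta_{H/d}\|^2 .
\]
Since $\|W\|_{C^J}\ll(1+|\tau|)^J$, Minkowski's inequality and Proposition \ref{prop:norm} yield
\[
	\sum_{\ell_1\ne\ell_2}|S_2|^2\ll X^\vep\big(L^4X+L^2X^{3/2}\big)\ll X^\vep\big(L^4X+X^2\big).
\]
The same argument with $-Q$ in place of $Q$ applies to $S_3$, and \eqref{eq:S1} covers $S_1$.
\end{proof}

\section{The Fourth Moment over All Moduli}\label{sec:fourthMoment}

We turn to the proof of Proposition \ref{prop:norm}. In this section and the next two, $X$ and $V$ play no role and $T$ is a free parameter. We use Gallagher's large sieve inequality \cite{Gal70}: for $C,T\ge1$ and any complex numbers $b(m)$,
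\begin{equation}\label{eq:gallagher}
	\sum_{c\le C}\ \sum_{\substack{\psi\bmod c\\\text{primitive}}}\int_{-T}^T\Big|\sum_{m\le M}b(m)\psi(m)m^{-it}\Big|^2\dd t\ll(C^2T+M)\sum_{m\le M}|b(m)|^2 .
\end{equation}

\begin{prop}\label{prop:fourth}
For $C,T\ge1$,
\[
	\sum_{c\le C}\ \sum_{\psi\bmod Nc}\int_{-T}^T|\bL(\hf+it,\psi)|^4\,\dd t\ll(CT)^{2+\vep}.
\]
\end{prop}

\begin{proof}
It suffices to treat the ranges $C\le c<2C$ and $T\le1+|t|\le2T$. Apply Lemma \ref{lem:afe} with $|U|=T$, and put $M=(CT)^{1+\vep}$. Since $V\gg1/(CT)$, the terms of \eqref{eq:fourier} with $m>M$ contribute $O((CT)^{-10})$ to $\Lambda_V$. In the other terms write $\omega(u)=\int\widetilde\omega(\tau)u^{i\tau}\dd\tau$ and integrate over $y$. They contribute
\[
	\int_\R\widetilde\omega(\tau)V^{-i\tau}G(it+i\tau,U)\,\frac1{\sqrt c}\sum_{m\le M}\frac{\ba(m)g(m,\psi)}{m^{\frac12+it+i\tau}}\,\dd\tau,
\]
where $g(m,\psi)=\sum_{a\bmod Nc}\psi(a)e(am/(Nc))$. By \eqref{eq:gamma} and H\"older's inequality, it remains to show that
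\begin{equation}\label{eq:fourthGoal}
	\frac1{C^2}\sum_{C\le c<2C}\ \sum_{\psi\bmod Nc}\int_{-2T}^{2T}\Big|\sum_{m\le M}b(m)g(m,\psi)m^{-it}\Big|^4\dd t\ll(CT)^{2+\vep}
\end{equation}
uniformly in $\tau$, where $b(m)$ is a coordinate of $\ba(m)m^{-1/2-i\tau}$.

Let $\psi$ be induced by a primitive character $\psi^*$ modulo $c^*$, and write $Nc=c^*r$. Then \cite[Lemma 3.1.3]{Miy89}
\[
	g(m,\psi)=g(\psi^*)\sum_{d\mid(m,r)}d\,\mu(r/d)\,\psi^*(r/d)\,\overline{\psi^*}(m/d).
\]
The sum over $m$ in \eqref{eq:fourthGoal} is therefore at most
\[
	\sqrt{c^*}\,\sum_{d\mid r}d\,\Big|\sum_{m\le M/d}b(dm)\overline{\psi^*}(m)m^{-it}\Big|
\]
in absolute value. Put $b_d=\sum_{m\le M/d}|b(dm)|^2$. For fixed $r$ and $d$ we apply \eqref{eq:gallagher}, over $c^*\le2NC/r$, to the square of the last polynomial. By the divisor bound, the left side of \eqref{eq:fourthGoal} is
\[
	\ll M^\vep\sum_{r\le2NC}\sum_{d\mid r}\frac{d^4}{r^2}\lt(\frac{C^2T}{r^2}+\frac{M^2}{d^2}\rt)b_d^2\ll M^\vep(C^2T+M^2)\sum_db_d^2 .
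\]
Finally $\sum_db_d\ll M^\vep$, by \eqref{eq:meanSquare} and the divisor bound.
\end{proof}

The average over $\ell_1$ and $\ell_2$ enters through the following inequality.

\begin{lemma}\label{lem:ratios}
Let $c,T\ge1$, and let $b(\psi,t)$ be supported in $|t|\le2T$. Then
\begin{multline*}
	\sum_{\ell_1\ne\ell_2}\bigg|\sum_{\psi\bmod Nc}\int_\R\overline\psi(\ell_1)\psi(\ell_2)\lt(\frac{\ell_1}{\ell_2}\rt)^{-it}b(\psi,t)\,\dd t\bigg|^2\\
	\ll(L^2+cT)\sum_{\psi\bmod Nc}\int_\R|b(\psi,t)|^2\,\dd t .
\end{multline*}
\end{lemma}

\begin{proof}
By duality it suffices to show that, for any complex numbers $x_{\ell_1,\ell_2}$,
\[
	\sum_\psi\int_\R\nu\lt(\frac tT\rt)\bigg|\sum_{\ell_1\ne\ell_2}x_{\ell_1,\ell_2}\overline\psi(\ell_1)\psi(\ell_2)\lt(\frac{\ell_1}{\ell_2}\rt)^{-it}\bigg|^2\dd t\ll(L^2+cT)\sum|x_{\ell_1,\ell_2}|^2 .
\]
The coefficient of $x_{\ell_1,\ell_2}\overline{x_{\ell_3,\ell_4}}$ on the left is $O(cT)$. It vanishes unless $\ell_1\ell_4-\ell_2\ell_3$ is a multiple of $c$ of size $O(L^2/T)$, and there are $O(1+L^2/(cT))$ such multiples. Given $(\ell_1,\ell_2)$, each of them determines $\ell_4$ modulo $\ell_2$, and so arises from $O(1)$ pairs $(\ell_3,\ell_4)$. The claim follows from $2|xx'|\le|x|^2+|x'|^2$.
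\end{proof}

\section{The Shifted Dirichlet Series}\label{sec:shifted}

We now bound the sums $R_H(n,y)$ in mean square, by recognizing them as twisted second moments to the modulus $n$.

\begin{prop}\label{prop:R}
There is an absolute constant $J$ such that, for $0<H\le2L/5$ and $Y\ge L^{-3}$,
\[
	\sum_{\ell_1\ne\ell_2}\int_Y^{2Y}\sum_{n\in\Z}|R_H(n,y)|^2\dy\ll L^\vep\lt(L^2+\frac1Y\rt)\|W\|_{C^J}^2 .
\]
\end{prop}

\begin{proof}
We may assume that $H\ge\hf$ and $\|W\|_{C^J}\le1$.

\emph{The terms with $(n,q)>1$.} These include $n=0$. Apply the Cauchy--Schwarz inequality in $h$, and put $v=y/h$ and $r=hn$. For each pair $\ell_1,\ell_2$ the contribution is
\[
	\ll H\int_{Y/(2H)}^{2Y/H}\bigg(H|\beta(0,v)|^2+\sum_{\substack{r\ne0\\(r,q)>1}}|r|^\vep|\beta(r,v)|^2\bigg)\frac{\dd v}v .
\]
Here $v\ge L^{-4}$, so the terms with $|r|>L^5$ are negligible by \eqref{eq:betaTrivial}. By Lemma \ref{lem:diagonal}, the total over all pairs is $\ll L^\vep(H^2+HL)\ll L^{2+\vep}$.

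\emph{A formula for the other terms.} Let $(n,q)=1$, and let $\widetilde W$ be the Mellin transform of $W$. Then
\begin{equation}\label{eq:RMellin}
	R_H(n,y)=\frac1{2\pi i}\int_{(2)}\widetilde W(s)H^sZ_n(s)\,\dd s,\qquad Z_n(s)=\sum_{h\ge1}\frac{\beta(hn,y/h)}{h^s}.
\end{equation}
Insert \eqref{eq:beta} and write $u_1/u_2=e^{2\xi}$, so that $hn=u_1-u_2=2\sqrt{u_1u_2}\sinh\xi$. For $\Re s>1$ we find
\[
	Z_n(s)=\lt(\frac N{y\sqrt q}\rt)^s\sum_{\ell_1m_1\equiv\ell_2m_2\ (\mathrm{mod}\ Nn)}\frac{\langle\ba(m_1),\ba(m_2)\rangle}{(m_1m_2)^{(1+s)/2}}\,\Omega(\xi),
\]
where
\[
	\Omega(\xi)=\lt(\frac{ny}{2\sinh\xi}\rt)^{k+s}e^{-2\pi ny\coth\xi}\quad\text{if }n\xi>0,
\]
and $\Omega(\xi)=0$ otherwise. The function $\Omega$ is smooth on $\R$ and does not depend on $\ell_1$ or $\ell_2$.

Write $\Omega(\xi)=\int_\R\widehat\Omega(t)e^{-2it\xi}\dd t$ and $\delta=|n|y$. We claim that for $0\le\Re s\le2$ and every integer $j\ge0$,
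\begin{equation}\label{eq:Omega}
	\widehat\Omega(t)\ll_j(1+|s|)^j\,\delta\,\big(1+\delta(1+|t|)\big)^{-j}.
\end{equation}
By symmetry take $n,\xi>0$. Put $\rho=\delta\coth\xi$, so that $\rho\ge\max(\delta,\delta/\sinh\xi)$. Differentiation gives
\begin{align*}
	\Omega^{(j)}(\xi)&\ll_j(1+|s|)^j\delta^{-j}\rho^j(1+\rho)^j|\Omega(\xi)|\\
	&\ll_j(1+|s|)^j\delta^{-j}e^{-\delta}\lt(\frac\delta{\sinh\xi}\rt)^{k+\Re s}e^{-\delta/\sinh\xi}.
\end{align*}
Substituting $v=\sinh\xi$ and using $k>1$, we get $\int|\Omega^{(j)}|\ll_j(1+|s|)^j\delta^{1-j}e^{-\delta}$. Integration by parts now gives \eqref{eq:Omega}.

Detect the congruence with additive characters $a$ modulo $N|n|$. As observed before \eqref{eq:parseval}, the resulting summand depends only on $a$ modulo $|n|$. With $s_1=\frac{1+s}2+it$ and $s_2=\frac{1+\overline s}2+it$, we obtain
\begin{multline*}
	Z_n(s)=\lt(\frac N{y\sqrt q}\rt)^s\frac1{|n|}\int_\R\widehat\Omega(t)\lt(\frac{\ell_1}{\ell_2}\rt)^{-it}\\
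	\times\sum_{a\bmod|n|}\Big\langle\bL\Big(s_1,\frac{\ell_1a}{|n|}\Big),\bL\Big(s_2,\frac{\ell_2a}{|n|}\Big)\Big\rangle\,\dd t .
\end{multline*}
The right side is holomorphic in $s$, and of polynomial growth, for $0\le\Re s\le2$. We may therefore move the line of integration in \eqref{eq:RMellin} to $s=2i\tau$, $\tau\in\R$. On this line we reduce $a/|n|$ to lowest terms and apply \eqref{eq:parseval}, to get
\begin{multline}\label{eq:Zbound}
	|Z_n(2i\tau)|\le\frac1{|n|}\sum_{c\mid n}\varpi_c\bigg|\sum_{\psi\bmod Nc}\int_\R\overline\psi(\ell_1)\psi(\ell_2)\lt(\frac{\ell_1}{\ell_2}\rt)^{-it}\widehat\Omega(t)\\
	\times\big\langle\bL(\hf+it+i\tau,\psi),\bL(\hf+it-i\tau,\psi)\big\rangle\,\dd t\bigg| .
\end{multline}

\emph{The mean square.} Split \eqref{eq:Zbound} into the ranges
\[
	K\le|n|<2K,\qquad C\le c<2C,\qquad T\le1+|t|<2T,
\]
where $K,C,T\ge1$ are powers of $2$ and $C\le K$. We square one such piece and sum it over $n$ and over all pairs $\ell_1\ne\ell_2$. Use the Cauchy--Schwarz inequality in $c$, then Lemma \ref{lem:ratios} together with \eqref{eq:Omega} for $j=4$, and then Proposition \ref{prop:fourth}. Each $c$ divides $O(K/C)$ values of $n$. Writing $\Delta=KTy$, we find that the sum is
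\begin{align*}
	&\ll(1+|\tau|)^{11}\,\frac{K^\vep}{K^2}\cdot\frac KC\cdot\frac{(Ky)^2}{(1+\Delta)^8}\,(L^2+CT)(CT)^{2+\vep}\\
	&\ll(1+|\tau|)^{11}\lt(\frac\Delta y\rt)^\vep\frac{\Delta^2}{(1+\Delta)^8}\lt(L^2+\frac\Delta y\rt)\\
	&\ll(1+|\tau|)^{11}L^\vep\lt(L^2+\frac1y\rt)\min(\Delta^2,\Delta^{-4}).
\end{align*}
At most $(i+1)^2$ triples $(K,C,T)$ have $KT=2^i$. Minkowski's inequality over these triples gives
\[
	\sum_{\ell_1\ne\ell_2}\ \sum_{(n,q)=1}|Z_n(2i\tau)|^2\ll(1+|\tau|)^{11}L^\vep\lt(L^2+\frac1y\rt).
\]
Finally $\widetilde W(2i\tau)\ll(1+|\tau|)^{-J}$. With $J=8$, Minkowski's inequality in \eqref{eq:RMellin} completes the proof.
\end{proof}

\section{The Norm of $\Theta_H$}\label{sec:norm}

To pass from Fourier coefficients to the norm, we show that the strip $y\gg L^{-2-\vep}$ covers the part of $\Gamma_0(q)\backslash\HH$ on which $\Theta_H$ is not negligible.

\begin{lemma}\label{lem:cover}
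Let $K\ge1$, and suppose that $\Ht(\ell_iz)\le KL$ for $i=1,2$. Then there is $\gamma\in\Gamma_0(q)$ with $\Im\gamma z\ge1/(36Kq)$.
\end{lemma}

\begin{proof}
We need a primitive vector $v=cqz+d$ of the lattice $\Z qz+\Z$ with $(d,q)=1$ and $|v|^2\le36Kqy$. Then $(cq,d)$ is the bottom row of a suitable $\gamma$. Take a reduced basis $v_i=c_iqz+d_i$, so that $|v_1|\le|v_2|$ and $|v_1||v_2|\le2qy$. If $(d_1,q)=1$, then $v_1$ will do.

Otherwise we may assume that $\ell_1\mid d_1$. Then $v_1/\ell_1$ is a nonzero element of $\Z\ell_2z+\Z$, so
\[
	\frac{\ell_2y}{|v_1/\ell_1|^2}\le\Ht(\ell_2z)\le KL .
\]
Hence $|v_1|^2\ge qy/K$ and $|v_2|^2\le4Kqy$. As $(d_1,d_2)=1$, each of $\ell_1,\ell_2$ divides at most one of the integers $d_2+jd_1$ with $j=0,1,2$. So one of the three vectors $v_2+jv_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Assume that $\|W\|_{C^J}\le1$. If $\alpha$ is an integral matrix of determinant $h>0$, then $\Ht(\alpha z)\ge\Ht(z)/h$. Indeed, multiplying $\alpha$ on either side by elements of $\SL_2(\Z)$, we may assume that $\Ht(z)=y$ and that $\alpha$ is upper triangular, in which case the inequality is clear.

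Now $\ell_i(az+b)/d$ is the image of $\ell_iz$ under an integral matrix of determinant $ad$. In the definition of $\Theta_H$ we have $ad<L$, so \eqref{eq:decay} gives
\[
	\Theta_H(z)\ll L^2\exp\lt(-\frac{\max_i\Ht(\ell_iz)}{NL}\rt).
\]
The points with $\max_i\Ht(\ell_iz)>L^{1+\vep}$ therefore contribute $O(1)$ to $\|\Theta_H\|^2$. Lemma \ref{lem:cover} applies to all other points with $K=L^\vep$. Putting $Y_0=L^{-2-\vep}/144$, we obtain from Parseval's identity
\[
	\|\Theta_H\|^2\le\int_{Y_0}^\infty\sum_{n\in\Z}|\widehat\Theta_H(n,y)|^2\,\frac{\dd y}{y^2}+O(1).
\]
By \eqref{eq:ThetaCoefficients} and the Cauchy--Schwarz inequality,
\[
	\sum_{n\in\Z}|\widehat\Theta_H(n,y)|^2\ll\log L\sum_{a\le2H}\frac1a\sum_{n\in\Z}|R_{H/a}(n,ay)|^2 .
\]
After summing over $\ell_1\ne\ell_2$, Proposition \ref{prop:R} shows that the range $Y\le y\le2Y$ contributes $\ll L^\vep(L^2+1/Y)/Y$. The sum of these bounds over $Y=2^iY_0$, $i\ge0$, is $O(L^{4+\vep})$.
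\end{proof}

This also completes the proof of Proposition \ref{prop:key}.

\section{Subconvexity}\label{sec:subconvexity}

We return to the notation of Section \ref{sec:amplification}. For $\psi$ modulo $NQ$ and $j\in\Z$ put
\[
	I(\psi,j)=\int_j^{j+1}\cM_V(\psi,t)\,\dd t .
\]

\begin{prop}\label{prop:largeValues}
Uniformly for $1/(3X)\le V\le X$,
\[
	\sum_{\psi\bmod NQ}\ \sum_{j\in\Z}I(\psi,j)^4\ll X^{3+\vep}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:mass} we have $\sum I(\psi,j)\ll X$. So we may assume that $X$ is large, and the terms with $I(\psi,j)\le X^{2/3}$ contribute $O(X^3)$. Let $X^{2/3}\le B\ll X$, and suppose that $B<I(\psi,j)\le2B$ for exactly $R\ge1$ pairs $(\psi,j)$. It suffices to show that $RB^4\ll X^{3+\vep}$.

Choose
\[
	L=X^\vep\max\big(X/B,\,X^{1/4}\big).
\]
At most four primes of $[L,2L]$ divide $Q$, so $|\cL|\gg L/\log L$ by the prime number theorem modulo $N$.

Let $\mathbf v(\psi,t)$ be the column vector $(\overline\psi(\ell)\ell^{-it})_{\ell\in\cL}$. Formula \eqref{eq:Spositive} expresses the matrix $S=(S(\ell_1,\ell_2))$ as the integral of $\mathbf v\mathbf v^*$ against a positive measure. Let $S'$ be the part of this integral in which $c=Q$ and $(\psi,\lfloor t\rfloor)$ is one of our $R$ pairs. Both $S'$ and $S-S'$ are positive semidefinite, and
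\[
	\tr S'\ll\varpi_Q|\cL|RB .
\]
The squared Hilbert--Schmidt norm $\|S'\|_2^2=\tr (S'S')$ is the double integral of $|\langle\mathbf v(\psi,t),\mathbf v(\psi',t')\rangle|^2$. When $\psi=\psi'$ and $|t-t'|\le1$, this inner product has absolute value at least $|\cL|\cos(\log2)$. Keeping only these terms, we get
\[
	\|S'\|_2^2\gg\varpi_Q^2|\cL|^2RB^2 .
\]

Let $E$ be the off-diagonal part of $S$. Since $\tr (S'(S-S'))\ge0$ and $S(\ell,\ell)\ll X$,
\[
	\|S'\|_2^2\le\tr (S'S)\ll X\tr S'+\|S'\|_2\|E\|_2 .
\]
Hence $\|S'\|_2^2\ll X\tr S'+\|E\|_2^2$. Proposition \ref{prop:key} bounds $\|E\|_2^2$, and as $L^4\ge X$ and $\varpi_Q\gg1$ we arrive at
\[
	|\cL|^2RB^2\ll X|\cL|RB+L^4X^{1+\vep}.
\]
By the choice of $L$ we have $X=o(|\cL|B)$, so the first term on the right can be absorbed on the left. Therefore
\[
	RB^2\ll L^2X^{1+2\vep}\ll X^{4\vep}\big(X^3B^{-2}+X^{3/2}\big).
\]
As $R\ge1$, this forces $B\ll X^{3/4+2\vep}$. Multiplying by $B^2$ then gives $RB^4\ll X^{3+8\vep}$.
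\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:moment}]
As a function of $t$, $\Lambda_V(\psi,t,U)$ is the Mellin transform of a function supported in $[V/2,2V]$. That function is unchanged on multiplication by $\omega_1(y/V)$, where $\omega_1\in C_c^\infty(0,\infty)$ is fixed and equals $1$ on $[\hf,2]$. So $\Lambda_V$ equals its own convolution in $t$ with a kernel that is $O((1+|t|)^{-2})$, uniformly in $V$. The Cauchy--Schwarz inequality gives
\[
	\cM_V(\psi,t)\ll\sum_{j\in\Z}\frac{I(\psi,j)}{(1+|t-j|)^2}.
\]
By H\"older's inequality and Proposition \ref{prop:largeValues},
\begin{equation}\label{eq:supBound}
	\sum_{\psi\bmod NQ}\ \sum_{j\in\Z}\ \sup_{j\le t\le j+1}\cM_V(\psi,t)^4\ll X^{3+\vep}.
\end{equation}

Now let $T\le1+|t|\le2T$. Square the bound of Lemma \ref{lem:afe}, with $c=Q$, and average it over an admissible interval of values of $U$ of length $T$. This gives
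\[
	|\bL(\hf+it,\psi)|^2\ll1+\log(3X)\int_{1/(3X)}^X\Big(\cM_V(\psi,t)+\sum_\lambda\cM_V(\psi_\lambda,-t)\Big)\frac{\dd V}V .
\]
We take fourth powers and apply H\"older's inequality and \eqref{eq:supBound}, to obtain
\[
	\sum_{\psi\bmod NQ}\ \sum_{j}\ \sup_{\substack{j\le t\le j+1\\T\le1+|t|\le2T}}|\bL(\hf+it,\psi)|^8\ll(QT)^{3+\vep},
\]
where an empty supremum is read as $0$. Summing over dyadic values of $T$ and using \eqref{eq:compare} proves Theorem \ref{thm:moment}. Retaining a single term gives
\[
	L(\hf+it,f,\chi)\ll\big(Q(1+|t|)\big)^{\frac38+\vep},
\]
which is Theorem \ref{thm:main}.
\end{proof}

\end{document}
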